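# Closing the Z′ window for the Caesium electron g−2 anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light Z′ with an axial coupling lowers the electron g−2, as the Caesium value of the fine-structure constant requires. Bodas, Coy and King found that masses of 16–38 MeV can do this, but that U(1)′ models in this window cannot also explain the muon anomaly. The muon anomaly has since disappeared, and their exclusion with it. We derive a stronger exclusion that does not involve the muon. A quark–lepton sum rule expresses the axial coupling through four quantities, bounded by Møller scattering, neutrino scattering, atomic parity violation and π⁺→e⁺νZ′. For arbitrary charges and any scalar sector, it gives $\Delta a_e>-3.6\times10^{-13}$ at 16–50 MeV, against a measured $(-10.0\pm2.6)\times10^{-13}$. The bound allows for lepton flavour violation, invisible decays and mixing with heavy fermions.

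## I. Introduction

The electron magnetic moment is one of the sharpest tests of the Standard Model (SM), but its prediction depends on which measurement of the fine-structure constant is used. The latest value of $a_e$ [2] and the Caesium [3] and Rubidium [4] recoil experiments give [5, 6]

$$\Delta a_e^{\rm Cs}=(-10.0\pm2.6)\times10^{-13},\qquad \Delta a_e^{\rm Rb}=(3.5\pm1.6)\times10^{-13}. \tag{1}$$

The Caesium discrepancy is now 3.8σ. The muon, by contrast, agrees with the updated SM prediction [5],

$$\Delta a_\mu=(3.8\pm6.3)\times10^{-10}. \tag{2}$$

Bodas, Coy and King [1] asked whether one Z′ could explain both the Caesium result and the value $\Delta a_\mu\simeq25\times10^{-10}$ accepted in 2021. They found an allowed window at 16–38 MeV. They then showed that gauge invariance ties the electron and muon couplings too closely for three classes of U(1)′ models to populate it. This argument needs a large $\Delta a_\mu$, and with Eq. (2) it no longer excludes the window (see Section IV C). It also leaves open models with extra fermions.

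Other work constrains particular directions in coupling space. Parity violation bounds products of axial and vector couplings [7–10]. Longitudinal emission enhances meson decays [11], especially when weak isospin is violated [12].

The closest work to ours is that of Hostert and Pospelov [13], who obtained the π⁺→e⁺νZ′ amplitude for general couplings and applied the SINDRUM limit to it. That limit is very strong for a boson coupled only to electrons [14], but quark couplings can cancel the amplitude [13, 15]. Axial and chiral couplings have therefore remained under study [15–18]. Kaon decays add limits that depend on the strange-quark couplings [19]. Three specific chiral models were recently confronted with $(g-2)_e$ in Ref. [20].

In this paper we show that a U(1)′ gauge theory cannot arrange all the necessary cancellations at once. To our knowledge, this is the first exclusion of the window that holds for arbitrary quark and lepton charges. Since the electron anomaly alone cannot be explained, it contains the Caesium no-go of Ref. [1] as a special case.

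Section II defines the couplings and gives the identity on which the argument rests. Section III bounds each of its terms except one. Section IV shows that gauge invariance controls the last term and states the result. Section V comments on the Rubidium value.

## II. Formalism for a light Z′

### A. Effective couplings

We write

$$\mathcal L=-Z'_\mu\sum_f\bar f\gamma^\mu(C_{Lf}P_L+C_{Rf}P_R)f,\qquad C_{V,A\,f}=\tfrac12(C_{Rf}\pm C_{Lf}). \tag{3}$$

The Z′ mass is $m$, and we take $16\le m/{\rm MeV}\le60$. Lower-case letters denote couplings in weak-interaction units,

$$c=\frac{\Lambda}{m}\,C,\qquad \Lambda=\left(\frac{2\sqrt2}{G_F}\right)^{1/2}=492.4\ {\rm GeV}. \tag{4}$$

We abbreviate $c_A=c_{Ae}$ and $c_V=c_{Ve}$, and choose the sign of the Z′ field so that $c_A\ge0$. The nucleon vector couplings are $c_p=2c_{Vu}+c_{Vd}$ and $c_n=c_{Vu}+2c_{Vd}$.

Two combinations will be important:

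$$\Delta=\tfrac12\big[(c_{Le}-c_{\nu e})-(c_{Rd}-c_{Ru})\big],\qquad \delta=\tfrac12\big[(c_{Le}-c_{\nu e})-(c_{Ld}-c_{Lu})\big]. \tag{5}$$

Adding them, and using $c_{Le}=c_V-c_A$ and $c_{Vd}-c_{Vu}=c_n-c_p$, gives

$$c_A=c_V-c_{\nu e}+(c_p-c_n)-\Delta-\delta. \tag{6}$$

So far this is an identity. It becomes a sum rule among measurable quantities once $\delta$ is fixed by gauge invariance.

### B. Contribution to the electron magnetic moment

With $r=m_e^2/m^2$, the one-loop result is [21]

$$\Delta a_e=\frac{m_e^2}{4\pi^2\Lambda^2}\int_0^1\!dx\,\frac{c_V^2\,x^2(1-x)-c_A^2\,[x(1-x)(4-x)+2rx^3]}{1-x+rx^2}. \tag{7}$$

The vector term is positive. The denominator is at least $1-x$, and also at least $x^2(1-x+r)$. The axial integral is therefore at most $5/3+2r\ln(1+1/r)$, which is below 1.681 in our mass range. Hence

$$\Delta a_e\ge-4.59\times10^{-14}\,c_A^2. \tag{8}$$

Reaching the Caesium value within 2σ requires $c_A>3.2$, and within 1σ it requires $c_A>4.0$.

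We need not assume that lepton flavour is conserved. Off-diagonal couplings $g_{L,R}$ between the electron and $\ell=\mu,\tau$ give

$$\Gamma(\ell\to eZ')=\frac{(|g_L|^2+|g_R|^2)\,m_\ell^3}{32\pi m^2}\left(1-\frac{m^2}{m_\ell^2}\right)^2\left(1+\frac{2m^2}{m_\ell^2}\right). \tag{9}$$

This cannot exceed the total width of $\ell$, so $(|g_L|^2+|g_R|^2)/m^2<4.1\times10^{-11}\ {\rm GeV}^{-2}$ for either lepton. To leading order in $m_e/m_\ell$, the corresponding loop is bounded by $m_em_\ell|g_Lg_R|/(4\pi^2m^2)<5\times10^{-16}$ [21]. In the units of Eq. (4) these couplings are below 0.004, and we drop them from now on.

## III. Model-independent constraints on the Z′ couplings

We impose each limit as a hard cut: at 2σ for the parity-violation measurements, at 90% C.L. for searches, and as in Ref. [1] for Borexino. Only $c_A\ge2.5$ needs to be considered, since smaller values already satisfy our final bound.

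### A. Couplings to leptons

#### 1. Invisible decays

We allow the Z′ to decay to $e^+e^-$ and to any invisible states, with $B_{ee}+B_{\rm inv}=1$. The NA64 missing-energy search gives $\varepsilon<5.2\times10^{-5}$ for an invisible dark photon at 16.7 MeV [22, 23]. Vector and axial production rates coincide for $m\gg m_e$, so this means $(c_V^2+c_A^2)B_{\rm inv}<0.22$.

The limit on $\varepsilon$ is approximately proportional to $m$ in our range, and has since been improved with three times as much data [24]. We adopt $(c_V^2+c_A^2)B_{\rm inv}\le0.25$ throughout. For $c_A\ge2.5$ this gives

$$B_{ee}\ge0.96. \tag{10}$$

#### 2. Møller scattering

For massless electrons, the like-helicity amplitudes are proportional to

$$e^2\left(\frac1t+\frac1u\right)+C_{L,R}^2\left(\frac1{t-m^2}+\frac1{u-m^2}\right).$$

The unlike-helicity amplitudes involve only $C_LC_R$ and conserve parity. Z exchange has the same form, with $\Lambda^2C_{Ve}C_{Ae}/m_Z^2=Q_W^e=-(1-4s_w^2)$. The Z′ therefore shifts the measured weak charge by

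$$\delta Q_W^e=c_Vc_A\,\frac{m^2}{2}\left(\frac1{m^2-t}+\frac1{m^2-u}\right). \tag{11}$$

Since $-t-u=s$, convexity shows that the factor multiplying $c_Vc_A$ is at least $m^2/(m^2+s/2)$ at every angle.

The E158 experiment had $s/2\le(157\ {\rm MeV})^2$. It measured $Q_W^e=-0.0403\pm0.0053$, against an SM value of $-0.0476$ [25, 26]. Thus $|\delta Q_W^e|\le0.018$, and

$$c_Ac_V\le b_M(m)\equiv0.018\left[1+\left(\frac{157\ {\rm MeV}}{m}\right)^2\right]. \tag{12}$$

#### 3. Neutrino scattering

Reference [1] gives the ratio $R$ of the Borexino rate [27] to its SM value, and requires $|R-1|\le0.1$. In our units their expression is

$$R-1=c_{\nu e}(0.283c_V-0.341c_A)+2q\,c_{\nu e}^2+\sum_{\alpha=\mu,\tau}\Big[c_{\nu\alpha}(0.0916c_A-0.0478c_V)+q\,c_{\nu\alpha}^2\Big], \tag{13}$$

where $q=0.0235c_A^2-0.0235c_Ac_V+0.0138c_V^2>0$.

We leave $c_{\nu\mu}$ and $c_{\nu\tau}$ free. The quadratic form $0.36\,q-(0.0916c_A-0.0478c_V)^2$ is positive definite, so each square bracket is at least $-0.09$. Physically, the $\nu_\mu$ and $\nu_\tau$ cross-sections can at most be cancelled.

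Dropping the positive term $2qc_{\nu e}^2$ leaves $-c_{\nu e}(0.341c_A-0.283c_V)\le0.28$. After rounding upwards,

$$-c_{\nu e}\,(c_A-0.83c_V)\le0.85. \tag{14}$$

### B. Couplings to quarks

#### 1. Atomic parity violation

Let $x_{p,n}=c_Ac_{p,n}$. The weak charge of a nucleus is shifted by

$$\delta Q_W=K(m)\,(Zx_p+Nx_n), \tag{15}$$

where the sign is fixed by comparison with Z exchange, and $K\le1$ accounts for the finite range of the force [7]. Table I of Ref. [9] gives $K=0.71$ for Cs and $0.61$ for Yb at 10 MeV, rising to about 0.9 at 100 MeV. Allowing for rounding in that table, we use $K_{\rm Cs}\ge0.69$ and $K_{\rm Yb}\ge0.57$.

The Caesium weak charge [26, 28] obeys $|\delta Q_W|\le2$, which covers the spread of the atomic calculations. Therefore

$$|w|\le3,\qquad w\equiv55x_p+78x_n. \tag{16}$$

This leaves one flat direction, which the Ytterbium isotope chain removes [10]. That experiment measures the protons' share of the weak charge at $Z=70$, $N=103$. It finds $(1.24\pm14.83)/(-96.88)$, whose modulus is at most 0.319 at 2σ. In the SM the proton part is 4.97 and the total is $-96.88$.

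Using $70x_p+103x_n=1.32w-2.63x_p$, we obtain for $x_p>0$

$$4.97+70K_{\rm Yb}\,x_p\le0.319\,\big[96.88+K_{\rm Yb}(4.0+2.63x_p)\big].$$

Hence $x_p\le0.68$. Since $x_p-x_n=(133x_p-w)/78$,

$$c_A(c_p-c_n)\le1.2. \tag{17}$$

These spin-independent observables involve only the nuclear vector charges. Strange-quark and axial quark couplings do not enter.

#### 2. Charged pion decay

We rederive the amplitude of Ref. [13] in order to fix its normalisation. At lowest order in the chiral expansion, the charged current couples through

$$\mathcal L=-\sqrt2G_FV_{ud}f_\pi\,L^\mu\big[\partial_\mu+i(C_{Ru}-C_{Rd})Z'_\mu\big]\pi^++{\rm h.c.},\qquad L^\mu=\bar\nu_e\gamma^\mu P_Le. \tag{18}$$

Only right-handed quark couplings appear. The reason is that the left-handed external field enters the chiral current $U^\dagger D_\mu U$ without any pion field.

For $m_e=0$, the lepton field equations give $\partial_\mu L^\mu=-i(C_{Le}-C_{\nu e})Z'_\mu L^\mu$. Integrating Eq. (18) by parts then leaves a single contact term. The $\pi^0$ pole is proportional to $k\cdot\epsilon=0$, where $k$ and $\epsilon$ are the Z′ momentum and polarisation. Thus

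$$|\mathcal M|=\sqrt2G_F|V_{ud}|f_\pi\,\frac{2m|\Delta|}{\Lambda}\,|\epsilon^*\!\cdot L|. \tag{19}$$

Let $p$ be the pion momentum and $\ell=p-k$ that of the lepton pair. In the pion rest frame, the longitudinal polarisation is $\epsilon_L=[(k\cdot p)k-m^2p]/(m\,m_\pi|\mathbf k|)$. We have $\ell\cdot L=0$ and $m_\pi^2|\mathbf k|^2=(k\cdot\ell)^2-m^2\ell^2$, so

$$|\epsilon_L\cdot L|=\frac{k\cdot\ell}{m_\pi|\mathbf k|}\,\frac{|k\cdot L|}{m}\ge\frac{|k\cdot L|}{m}. \tag{20}$$

At every point of the Dalitz plot, the Z′ rate is therefore at least that obtained from $k\cdot L/m$. This is the matrix element for scalar emission, which is the signal SINDRUM searched for.

Integrating it over phase space and dividing by $\Gamma(\pi\to\mu\nu)$ gives

$$B_0=\frac{m_\pi^4\,\Delta^2f(x)}{96\pi^2\Lambda^2m_\mu^2\,(1-m_\mu^2/m_\pi^2)^2}=8.1\times10^{-10}\,\Delta^2f(x), \tag{21}$$

where $x=m^2/m_\pi^2$ and $f(x)=1-8x+8x^3-x^4-12x^2\ln x$.

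As a check, take only $C_{Ve}=5.6\times10^{-4}$ at $m=17$ MeV. Then $B_0=4.8\times10^{-8}$, just below the full numerical result $5.2\times10^{-8}$ of Ref. [14]. The coupling limit quoted in Ref. [13] is weaker by about $\sqrt2$ than this normalisation implies.

The SINDRUM limits on $B(\pi^+\to e^+\nu X)B_{ee}$ lie between about $10^{-9}$ and $10^{-11}$ for masses of 10–110 MeV, with $6.0\times10^{-10}$ at 17 MeV [13, 29]. We use the envelope $10^{-9}$ throughout. The decay is prompt, since for $c_A\ge2.5$ the mean flight distance is under half a millimetre. With Eq. (10),

$$|\Delta|\le b_\pi(m)\equiv\frac{1.14}{\sqrt{f(x)}}. \tag{22}$$

The corrections to Eq. (19) are of order $m_e/m_\pi$ and $m_\pi^2/m_\rho^2\simeq3\%$. In the isospin limit, those affecting the longitudinal mode multiply $c_p$, $c_n$ or $c_{Au}-c_{Ad}=\Delta-\delta$, so they involve no unconstrained coupling. We do not model the effect of the Z′ polarisation on the detector acceptance. Section IV C shows that there is room for both effects.

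### C. Analysis of the constraints

We now insert the limits into Eq. (6). Equation (12) gives $c_V\le b_M/c_A$, and Eq. (17) gives $c_p-c_n\le1.2/c_A$.

For $c_A\ge2.5$ we have $c_A-0.83c_V\ge c_A-0.83b_M/c_A>0$. Equation (14) then gives $-c_{\nu e}\le0.85/(c_A-0.83b_M/c_A)$. Together with Eq. (22), these imply

$$F(c_A)\equiv c_A-\frac{b_M+1.2}{c_A}-\frac{0.85}{c_A-0.83\,b_M/c_A}\ \le\ b_\pi+|\delta|. \tag{23}$$

The function $F$ increases with $c_A$ and decreases with $b_M$. Moreover, $b_M$ falls with $m$ while $b_\pi$ rises. A whole mass interval can therefore be treated by evaluating $b_M$ at its lower end and $b_\pi$ at its upper end.

These values are listed in Table I. They give $F(4.0)-b_\pi>1.2$ in every interval. Any Z′ that explains the Caesium result within 1σ must therefore have

$$|\delta|>1.2. \tag{24}$$

No assumption about the origin of the couplings has been made up to this point.

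## IV. Viability of U(1)′ models

### A. SM+U(1)′ with any scalar sector

After kinetic and mass mixing are diagonalised, the Z′ couples to a generator

$$X=\lambda T_3+X_0, \tag{25}$$

where $\lambda$ is a number and $X_0$ is a combination of hypercharge and U(1)′ charge. Since $X_0$ commutes with SU(2)$_L$,

$$[X,T^+]=\lambda T^+. \tag{26}$$

Suppose that the SM fermions do not mix with new ones, and that the quark couplings are flavour-diagonal. The $(\nu_e,e)$ and $(u,d)$ matrix elements of Eq. (26) give $C_{\nu e}-C_{Le}=\lambda=C_{Lu}-C_{Ld}$. Hence

$$\delta=0. \tag{27}$$

The scalar sector only determines the value of $\lambda$ and the coefficients in $X_0$. Equation (27) therefore covers the minimal, multi-Higgs and Froggatt–Nielsen models together. The relation used in Ref. [1] is the electron–muon version of this elementary statement. The electron–quark version is in direct conflict with Eq. (24).

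### B. Mixing with heavy fermions

Extra fermions were suggested in Ref. [1] as a way around such relations. We now bound their effect, for any number of fermions in any representations.

Collect all fermions into left-handed Weyl fields with mass matrix $\mathsf M(\phi)$, where $\phi$ denotes the canonically normalised real scalars. Under the transformation generated by $X$, the vacuum moves along the direction of the Goldstone boson $G$ eaten by the Z′. The displacement per unit gauge parameter has length $m$. Gauge invariance of the mass term therefore gives

$$X^T\mathsf M+\mathsf MX=i\,m\,Y,\qquad Y=\partial\mathsf M/\partial G. \tag{28}$$

Let $P$ project onto the new fermions that mix with SM ones, and let $M$ be their lowest mass. Neglecting first-generation masses, the left-handed states $\psi=\nu_e,e,u,d$ obey $\mathsf M\psi=0$. Equation (28) then gives $\mathsf MX\psi=imY\psi$, and so

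$$\|PX\psi\|\le\frac{\|\mathsf MX\psi\|}{M}\le\frac{m\,y}{M},\qquad y\equiv\max_\psi\|Y\psi\|. \tag{29}$$

The light–heavy couplings of a light Z′ are thus proportional to its mass, however large the charges may be.

Let $\theta$ be the largest of the light–heavy W couplings $\|PT^\pm\psi\|$. Define $\nu_e$ as the normalised light part of $T^+e$, and let $U_e=\langle\nu_e|T^+|e\rangle$. Inserting a complete set of states into Eq. (26) gives

$$U_e\,(C_{Le}-C_{\nu e}+\lambda)=\langle PX\nu_e|PT^+e\rangle-\langle PT^-\nu_e|PXe\rangle. \tag{30}$$

By the Cauchy–Schwarz inequality and Eq. (29), the right-hand side has modulus at most $2\theta my/M$. The same equation holds for $(u,d)$, with $U_e$ replaced by $V_{ud}$.

Both charged-current couplings exceed 0.97 in modulus. Taking the difference of the two relations removes $\lambda$, and we find

$$|\delta|\le\frac{2\Lambda}{0.97}\,\frac{\theta y}{M}\le1.02\ {\rm TeV}\times\frac{\theta y}{M}. \tag{31}$$

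Electroweak data typically restrict first-generation mixing to a few per cent [30]. For $M/(\theta y)\ge11$ TeV, which includes $\theta\le0.05$ with $M/y\ge550$ GeV, we have $|\delta|<0.1$. Satisfying Eq. (24) at $\theta=0.05$ would instead need $M/y<43$ GeV.

### C. The resulting bound

Our assumptions are the following.

1. The gauge group is that of the SM times U(1)′. The charges, kinetic mixing and scalar sector are arbitrary, and the Z′ couplings to SM quarks are flavour-diagonal.
2. Each new fermion either does not mix with the SM fermions or is heavy, with $M/(\theta y)\ge11$ TeV.
3. The Z′ decays to $e^+e^-$ and to invisible states.
4. Tree-level Z′ exchange or emission is the only significant new contribution to the observables of Section III.

Under these assumptions, Eq. (23) becomes $F(c_A)\le b_\pi+0.1$. Table I lists, for each interval, a value $c_*$ with $F(c_*)>b_\pi+0.1$. Since $F$ is increasing, $c_A<c_*$, and Eq. (8) gives the last column.

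**Table I.** Inputs to Eq. (23) and the resulting limits.

| $m$ (MeV) | $b_M$ | $b_\pi$ | $c_*$ | $F(c_*)$ | Lower limit on $10^{13}\Delta a_e$ |
|---|---|---|---|---|---|
| 16–20 | 1.76 | 1.24 | 2.8 | 1.37 | −3.6 |
| 20–30 | 1.13 | 1.36 | 2.7 | 1.47 | −3.4 |
| 30–40 | 0.52 | 1.54 | 2.7 | 1.72 | −3.4 |
| 40–50 | 0.30 | 1.82 | 2.8 | 1.95 | −3.6 |
| 50–60 | 0.20 | 2.23 | 3.1 | 2.36 | −4.5 |

**The Z′ loop with an SM lepton therefore obeys**

$$\boxed{\ \Delta a_e>-3.6\times10^{-13}\quad(16\text{–}50\ {\rm MeV}),\qquad \Delta a_e>-4.5\times10^{-13}\quad(50\text{–}60\ {\rm MeV}).\ } \tag{32}$$

Both limits lie outside the 2σ Caesium band, which ends at $-4.8\times10^{-13}$. They also remove the whole electron-sector region of Ref. [1], which required $\Delta a_e\le-5.1\times10^{-13}$. For comparison, the collider limits used there allow $c_A\simeq15$ at 20 MeV.

**Robustness.** Equation (32) is not a combined confidence interval. It holds even when every limit is saturated at once in the least favourable direction.

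To test the margin, we double the right-hand sides of Eqs. (12), (14) and (17), the SINDRUM branching ratio and the allowance for $\delta$. For the first four intervals, the left-hand side of Eq. (23) at $c_A=4.0$ becomes 2.00, 2.35, 2.69 and 2.81. The right-hand side becomes 1.95, 2.12, 2.38 and 2.77. The 1σ band thus remains out of reach at 16–50 MeV.

**Other masses.** Here we rely on Ref. [1]. Between $m_e$ and 16 MeV, it excludes the Caesium solution by cosmology and beam dumps. Above 60 MeV, the BaBar limit [31] quoted there, $(C_{Ve}^2+C_{Ae}^2)B_{ee}\lesssim(3\times10^{-4})^2$, gives $c_A\lesssim2.5$ wherever $B_{ee}\simeq1$.

Neither step uses the muon anomaly. Combined with Eq. (32), they cover the range $m_e<m<m_\mu$ on which Ref. [1] focuses. We make no new claim outside it.

**Why the new ingredients are needed.** Take $m=25$ MeV and $C_{Ae}=-C_{V\mu}=2.4\times10^{-4}$, with the other lepton couplings set to zero. This point lies in the electron-sector region of Ref. [1] and satisfies its electron–muon relation. It gives $\Delta a_e\simeq-10\times10^{-13}$ and $0<\Delta a_\mu<C_{V\mu}^2/8\pi^2=7.3\times10^{-10}$, so it fits both the Caesium value and Eq. (2). The earlier argument cannot exclude it.

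Equation (6) shows how the quark couplings could try to hide this point:

- With $\Delta=-c_A$, it evades parity violation but fails SINDRUM.
- With $c_p=0.59c_A$ and $c_n=-0.41c_A$, it evades SINDRUM and the Caesium weak charge but fails Ytterbium.
- With $\delta=-c_A$, it evades every limit of Section III. This is the purely axial cancellation left open in Ref. [13], and it is forbidden by Eqs. (27) and (31).

## V. The Rubidium measurement

Our bound is one-sided, and the limits of Section III cannot give a comparable upper bound. Consider a purely vector Z′ with $c_{\nu\alpha}=0$ and $c_n-c_p=c_V$. It has $\Delta=\delta=0$ and conserves parity, so it passes all of them. For $c_V\simeq6.2$, Eq. (7) reproduces $\Delta a_e^{\rm Rb}$.

Such a boson has to be tested by direct searches. The Rubidium exclusion in Ref. [1] also relied on the former muon anomaly, and we do not replace it here.

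## VI. Conclusion

We have shown that a U(1)′ gauge boson in the previously allowed mass window cannot explain the Caesium $(g-2)_e$ anomaly, whatever the value of $\Delta a_\mu$. It can supply at most 36% of the central discrepancy. Each of the four relevant experimental constraints can be evaded by a choice of charges, but weak isospin prevents them from being evaded together.

Heavy fermions that merely alter the Z′ couplings do not help, because the Goldstone identity makes their effect small. A Z′ model for this anomaly must therefore give up one of the assumptions of Section IV C, or contain new fields that contribute to the magnetic moment directly, as in Ref. [32].

The largest term in our bound comes from a pion decay search performed in the 1980s. A new search for π⁺→e⁺νZ′, together with improved Møller and isotope-chain measurements, would tighten Eq. (32) directly.

## References

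[1] A. Bodas, R. Coy and S. J. D. King, arXiv:2102.07781.

[2] X. Fan, T. G. Myers, B. A. D. Sukra and G. Gabrielse, Phys. Rev. Lett. 130, 071801 (2023).

[3] R. H. Parker et al., Science 360, 191 (2018).

[4] L. Morel et al., Nature 588, 61 (2020).

[5] R. Aliberti et al., Phys. Rept. 1143, 1 (2025), arXiv:2505.21476.

[6] R. Serao and A. Capolupo, arXiv:2608.24677.

[7] C. Bouchiat and P. Fayet, Phys. Lett. B 608, 87 (2005).

[8] Y. Kahn, G. Krnjaic, S. Mishra-Sharma and T. M. P. Tait, arXiv:1609.09072.

[9] V. A. Dzuba, V. V. Flambaum and Y. V. Stadnik, Phys. Rev. Lett. 119, 223201 (2017), arXiv:1709.10009.

[10] D. Antypas et al., arXiv:1804.05747.

[11] J. A. Dror, R. Lasenby and M. Pospelov, Phys. Rev. D 96, 075036 (2017).

[12] W. Altmannshofer, J. A. Dror and S. Gori, Phys. Rev. Lett. 130, 241801 (2023).

[13] M. Hostert and M. Pospelov, Phys. Rev. D 108, 055011 (2023), arXiv:2306.15077.

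[14] L. Di Luzio, P. Paradisi and N. Selimović, arXiv:2504.14014.

[15] M. H. Fieg, T. Mäkelä, T. M. P. Tait and M. Toman, arXiv:2602.11263.

[16] D. Barducci and C. Toni, JHEP 02, 154 (2023), arXiv:2212.06453.

[17] J. Jiang, C.-F. Qiao and Y.-H. Zhao, arXiv:2601.08567.

[18] A. Batra, F. R. Joaquim, H. Prajapati and R. Srivastava, arXiv:2604.22278.

[19] M. Hostert, M. Pospelov and A. Thompson, arXiv:2602.19479.

[20] B. De, arXiv:2608.06868.

[21] J. P. Leveille, Nucl. Phys. B 137, 63 (1978).

[22] NA64 Collaboration, arXiv:1906.00176; for axial couplings see arXiv:2102.01885.

[23] N. V. Krasnikov, arXiv:1912.11689.

[24] NA64 Collaboration, Phys. Rev. Lett. 131, 161801 (2023).

[25] SLAC E158 Collaboration, Phys. Rev. Lett. 95, 081601 (2005).

[26] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[27] G. Bellini et al. (Borexino), Phys. Rev. Lett. 107, 141302 (2011).

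[28] C. S. Wood et al., Science 275, 1759 (1997).

[29] R. Eichler et al. (SINDRUM), Phys. Lett. B 175, 101 (1986); S. Egli et al. (SINDRUM), Phys. Lett. B 222, 533 (1989).

[30] F. del Aguila, J. de Blas and M. Pérez-Victoria, Phys. Rev. D 78, 013010 (2008).

[31] J. P. Lees et al. (BaBar), Phys. Rev. Lett. 113, 201801 (2014).

[32] A. Crivellin, M. Hoferichter and P. Schmidt-Wellenburg, Phys. Rev. D 98, 113002 (2018).
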